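# Monotonicity of the generalized principal eigenvalue for fully nonlinear cooperative systems with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arapostathis, Biswas and Pradhan characterized the monotonicity of the generalized principal eigenvalue with respect to the potential for finite linear cooperative systems with continuous diffusion matrices. We remove the assumptions of linearity, continuity and finiteness. For Isaacs systems with measurable coefficients and countably many equations, in an arbitrary domain, we show that an eigenpair is principal and monotone on the right if and only if its twisted operator is recurrent, and if and only if it has minimal growth in the sense of Agmon. For convex systems, strict monotonicity is equivalent to exponential stability of the twisted operator. It also implies that a ground state exists and that the inverse power iteration converges geometrically. This second equivalence is false without convexity, even for a concave ordinary differential operator.

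## 1. Introduction

Risk-sensitive control of a regime switching diffusion leads to an eigenvalue problem for a cooperative system of Bellman equations [1], or of Isaacs equations if there are two players. In an unbounded domain many eigenvalues have positive eigenfunctions, and the principal one need not be simple [2]. For a scalar linear operator, criticality theory [3, 4] and the results of [5, 6] relate these questions to the response of the principal eigenvalue to a local change of the potential.

Arapostathis, Biswas and Pradhan [7] extended this theory to finitely many linear equations on $\mathbb R^d$ with continuous diffusion matrices. Their main results are the following.

- **(I)** Monotonicity on the right, recurrence of the twisted operator, and minimal growth at infinity are equivalent [7, Theorems 1.5 and 1.8].
- **(II)** Strict monotonicity for one perturbation, strict monotonicity for all perturbations, and exponential stability of the twisted operator are equivalent [7, Theorem 1.6].

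The proofs use linearity, $W^{2,p}$ estimates, and the Harnack inequality for finite systems. We show that (I) needs none of these, and that (II) needs only convexity, which cannot be dropped.

It was remarked in [8] that the minimal growth criterion does not seem well suited to nonlinear operators. The criterion has two forms, which agree in the linear case. We show that Agmon's comparison form remains necessary and sufficient for all Isaacs systems, whereas the weaker form used in [2, 7] can fail for convex operators.

### 1.1. The model and main results

Let $\Omega\subset\mathbb R^d$ be a domain, $\mathcal S$ a finite or countable discrete set, and $E=\Omega\times\mathcal S$. For a function $u$ on $E$ we write $u_k=u(\cdot,k)$. We consider
$$(\mathcal Au)_k=\inf_\beta\sup_\alpha\Big[\operatorname{Tr}\big(a_k^{\alpha\beta}\nabla^2u_k\big)+b_k^{\alpha\beta}\cdot\nabla u_k+\sum_{j\in\mathcal S}c_{kj}^{\alpha\beta}u_j\Big],\qquad k\in\mathcal S,\tag{1.1}$$
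where $\alpha,\beta$ range over countable sets and the coefficients are Borel functions on $\Omega$. We call $\mathcal A$ *convex* if $\beta$ takes a single value, and *concave* if $\alpha$ does. Linear systems are both.

For $j\ne k$ let $\underline c_{kj}$ and $\overline c_{kj}$ be the infimum and supremum of $c_{kj}^{\alpha\beta}$ over $(\alpha,\beta)$. We assume the following throughout.

- **(H1)** For each $k$ and $D\Subset\Omega$ there is $\Lambda\ge1$ such that $\Lambda^{-1}I\le a_k^{\alpha\beta}\le\Lambda I$ and $|b_k^{\alpha\beta}|+|c_{kk}^{\alpha\beta}|\le\Lambda$ in $D$, for all $\alpha,\beta$.
- **(H2)** For $j\neq k$, $\underline c_{kj}\ge0$ and $\overline c_{kj}$ is locally bounded.
- **(H3)** The graph on $\mathcal S$ with an edge $k\to j$ whenever $|\{\underline c_{kj}>0\}|>0$ is strongly connected.

No uniformity in $k$ or $j$ is required. The class is preserved by adding a bounded potential $q$, where $((\mathcal A+q)u)_k=(\mathcal Au)_k+q_ku_k$.

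A function $u\in C(E)$ is *admissible* if $\sum_{j\ne k}\overline c_{kj}|u_j|\in L^d_{\rm loc}(\Omega)$ for all $k$. This is automatic when $\mathcal S$ is finite. A *strong supersolution* of $\mathcal A$ is an admissible $u\in W^{2,d}_{\rm loc}(E)$ with $\mathcal Au\le0$ a.e. As in [7], we define
$$\lambda^*=\lambda^*(\mathcal A)=\sup\{\lambda:\ \mathcal A+\lambda\text{ has a positive strong supersolution}\},$$
and we assume that $\lambda^*$ is finite. The map $q\mapsto\lambda^*(\mathcal A+q)$ is nonincreasing and $1$-Lipschitz in the supremum norm.

In this generality one cannot expect eigenfunctions in $W^{2,d}_{\rm loc}$. For admissible $u$ and a scalar function $\phi$, let $\mathcal A_k[\phi;u]$ be the right side of (1.1) with $\nabla^2\phi,\nabla\phi$ in place of $\nabla^2u_k,\nabla u_k$.

**Definition 1.1.** Let $u$ be admissible, $f\in L^d_{\rm loc}(E)$, and $O\subset E$ open.

(i) We write $\mathcal Au\le f$ in $O$ if for each $(x,k)\in O$ there are a ball $B\ni x$ and $\phi_n\in W^{2,d}(B)$ such that $\phi_n\to u_k$ uniformly and $(\mathcal A_k[\phi_n;u]-f_k)^+\to0$ in $L^d(B)$. We call the $\phi_n$ *approximants*.

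(ii) We write $\mathcal Au\ge f$ in $O$ if this holds in the $L^d$-viscosity sense [9]. That is, there are no $(x,k)\in O$, ball $B\ni x$, $\varepsilon>0$ and $\phi\in W^{2,d}(B)$ such that $u_k-\phi$ has a maximum at $x$ and $\mathcal A_k[\phi;u]\le f_k-\varepsilon$ a.e. in $B$.

We call $u$ a *supersolution* in case (i), a *subsolution* in case (ii), and a *solution* if both hold. Unless specified otherwise, $O=E$ and $f=0$. An *eigenpair* $(\Psi,\lambda)$ consists of $\lambda\in\mathbb R$ and a positive solution $\Psi$ of $\mathcal A+\lambda$.

Supersolutions in this sense are also viscosity supersolutions, by Lemma A.2 and (P3) below. The asymmetry of the definition provides a comparison principle, which can fail between two viscosity solutions when the coefficients are only measurable [10]. Compare the maximal solutions of [11] and the approximations of [12].

**Theorem 1.1.** *If $\mathcal S$ is finite, there is an eigenpair $(\Psi,\lambda)$ if and only if $\lambda\le\lambda^*$.*

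Let $\mathscr B_0^+$ be the class of bounded Borel functions $h\ge0$ on $E$ which tend to zero outside compact sets and are not a.e. zero. Let $\mathscr B_c^+$ consist of those with compact support.

**Definition 1.2.** $\lambda^*$ is *monotone on the right* at $\mathcal A$ if $\lambda^*(\mathcal A+h)<\lambda^*(\mathcal A)$ for all $h\in\mathscr B_0^+$. It is *strictly monotone* at $\mathcal A$ if $\lambda^*(\mathcal A-h)>\lambda^*(\mathcal A)$ for some $h\in\mathscr B_0^+$.

The *twisted operator* of an eigenpair is $\widetilde{\mathcal L}f=\Psi^{-1}(\mathcal A+\lambda)(\Psi f)$. An inequality $\widetilde{\mathcal L}f\le g$ means $(\mathcal A+\lambda)(\Psi f)\le\Psi g$.

**Definition 1.3.** Let $(\Psi,\lambda)$ be an eigenpair.

(i) $\widetilde{\mathcal L}$ is *recurrent* if every positive $f$ with $\widetilde{\mathcal L}f\le0$ is constant on $E$.

(ii) $\widetilde{\mathcal L}$ is *exponentially stable* if it is recurrent and there are $V\ge1$, a compact $K\subset E$ and $\kappa_0,\kappa_1>0$ with
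$$\widetilde{\mathcal L}V\le\kappa_0\mathbf 1_K-\kappa_1V.\tag{1.2}$$

(iii) $(\Psi,\lambda)$ has *minimal growth at infinity* if the following holds for every nonempty compact $K\subset E$: whenever $\Phi>0$ satisfies $(\mathcal A+\lambda)\Phi\le0$ in $E\setminus K$ and $\Phi\ge\Psi$ on $K$, we have $\Phi\ge\Psi$ in $E$. It has *weak minimal growth* if this holds with the conclusion replaced by $\inf_E\Phi/\Psi>0$.

Our first main result extends (I).

**Theorem 1.2.** *For an eigenpair $(\Psi,\lambda)$ the following are equivalent.*

- (a) *$\lambda=\lambda^*$, and $\lambda^*$ is monotone on the right at $\mathcal A$.*
- (b) *There is $h\in\mathscr B_c^+$ such that $\lambda^*(\mathcal A+th)<\lambda$ for all $t>0$.*
- (c) *The twisted operator is recurrent.*
- (d) *$(\Psi,\lambda)$ has minimal growth at infinity.*

*In (d) it suffices to test one set $K$. These conditions imply that $\lambda^*$ is simple. If $\mathcal A$ is concave and $\Psi$ is a strong solution, they are also equivalent to weak minimal growth.*

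The second extends (II). No eigenfunction is assumed to exist.

**Theorem 1.3.** *If $\mathcal A$ is convex, the following are equivalent.*

- (a) *There is an eigenpair whose twisted operator is exponentially stable.*
- (b) *$\lambda^*$ is strictly monotone at $\mathcal A$.*
- (c) *$\lambda^*(\mathcal A-h)>\lambda^*(\mathcal A)$ for all $h\in\mathscr B_0^+$.*

*The eigenpair in (a) is principal, and is unique up to scaling. The supremum of the possible rates $\kappa_1$ in (1.2) is $\lambda_\infty-\lambda^*$, where $\lambda_\infty=\sup_{h\in\mathscr B_0^+}\lambda^*(\mathcal A-h)$.*

**Remark 1.1.** These theorems contain (I) and (II). In the setting of [7], our eigenfunctions are exactly the $W^{2,p}_{\rm loc}$ ones [9], and $\widetilde{\mathcal L}$ is the twisted operator defined there [7, Lemma 2.2].

Recurrence is defined in [7] by uniqueness of bounded solutions of exterior Dirichlet problems. This implies Definition 1.3(i) by the comparison argument of [7, Proposition 2.1]. Conversely, if $u$ is a bounded exterior solution with zero data, Theorem 1.2(d) applied to $(1\pm\varepsilon u)\Psi$ gives $u=0$. The two notions of exponential stability then agree by [7, Theorem 1.1].

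For nonlinear operators the one-sided formulation is needed. On $\mathbb R$, the positive supersolutions of $u''+|u'|$ are constant, yet $1$ and $2-e^{1-|x|}$ solve the same exterior problem in $\{|x|>1\}$.

Strict monotonicity also yields convergence to equilibrium.

**Theorem 1.4.** *Let $\mathcal A$ be convex and $\lambda^*$ strictly monotone at $\mathcal A$. Let $\Psi,V$ be as in Theorem 1.3(a), and put $W=V\Psi$. For each continuous $f\ge0$ with $f/W$ bounded, the equation $(\mathcal A+\lambda^*-1)u=-f$ has a least nonnegative solution $Tf$. There are $C>0$ and $\rho\in(0,1)$, independent of $f$, and numbers $\kappa(f)\geq 0$, such that*
$$|T^nf-\kappa(f)\Psi|\le C\rho^n\|f/W\|_\infty\,W\qquad\text{in }E,\ n\ge0.$$

In the setting of [7], $f\mapsto\Psi^{-1}T(\Psi f)$ is the resolvent kernel of the twisted switching diffusion. Theorem 1.4 says that this kernel is $V$-uniformly geometrically ergodic. Ergodicity is left aside in [7].

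The following examples, verified at the end of Section 2, show that the restrictions in Theorems 1.1–1.3 are needed.

**Example 1.1.** On $\mathbb R$ consider the concave operator
$$\mathcal Au=\min\{u'',\ u''-4\operatorname{sgn}(x)u'+3u\},$$
and let $\ell(t)=\lambda^*(\mathcal A-t\mathbf 1_{[-1,1]})$. There is $t_1\in[\frac12,8)$ such that $\ell<0$ on $(-\infty,0)$, $\ell=0$ on $[0,t_1]$, and $\ell>0$ on $(t_1,\infty)$. Conditions (a) and (b) of Theorem 1.3 hold for $\mathcal A$, but (c) fails. Conditions (b) and (c) hold for $\mathcal A-t_1\mathbf 1_{[-1,1]}$, but (a) fails. Thus only (a)$\Rightarrow$(b) and (c)$\Rightarrow$(b) hold without convexity.

**Example 1.2.** For the convex operator $\mathcal Au=\max\{u''+3xu',\ u''-x^3u'-u\}$ on $\mathbb R$, the eigenpair $(1,0)$ has weak minimal growth, but its twisted operator is not recurrent.

**Example 1.3.** There is a countable linear system on $\mathbb R^2$, with $a_k=I$ and $b_k=0$, for which $\lambda^*$ is monotone on the right but $\mathcal A+\lambda^*$ has no positive supersolution. So Theorem 1.1 fails for infinite systems, and the eigenpair in Theorem 1.2 must be given.

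We close by comparing with earlier work other than [7]. Versions of (I) or (II) are known for linear scalar operators [5, 6], linear nonlocal operators [13], and countable nonnegative matrices [14]. See [15] for general linear kernels, and [16] for the variational theory of the $p$-Laplacian. For scalar Bellman operators with regular coefficients, monotonicity conditions are used as criteria for simplicity in [8, 17]. Geometric convergence for a Bellman operator in a bounded domain appears in [18]. We do not extend the stochastic representation of [7, Theorem 1.9].

Our proofs replace Dirichlet eigenfunctions by least supersolutions above an obstacle, as in classical potential theory. They rest on an approximation theorem (Lemma A.2), which adapts Richberg's gluing argument [19], and on a barrier which moves a perturbation of the potential from one set to another (Lemmas 2.5 and 2.6). The Harnack argument for Theorem 1.1 follows [20], and the contraction in Theorem 1.4 is modelled on [21].

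### 1.2. Notation

The letter $\Lambda$ denotes a constant as in (H1) for the operator, component and relatively compact region under discussion. The corresponding extremal operators are
$$\mathcal P^+\phi=\sup\{\operatorname{Tr}(a\nabla^2\phi)+b\cdot\nabla\phi:\ \Lambda^{-1}I\le a\le\Lambda I,\ |b|\le\Lambda\},\qquad\mathcal P^-\phi=-\mathcal P^+(-\phi).$$
We write $\underline{\mathcal A}$ for (1.1) with $\inf_{\alpha,\beta}$ in place of $\inf_\beta\sup_\alpha$. It is superadditive. We fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. Smooth functions of $W^{2,d}_{\rm loc}$ functions lie in $W^{2,d}_{\rm loc}$, since $W^{1,d}_{\rm loc}\subset L^{2d}_{\rm loc}$. Inequalities between measurable functions are meant a.e.

## 2. Proofs of main results

We use three standard facts about scalar equations; see [9, 22] for (P1) and (P3), and [23, 24] for (P2).

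**(P1)** Let $D$ be a smooth bounded domain, $\mu\ge0$ and $0\le f\in L^d(D)$. For either sign, $\mathcal P^\pm\psi-\mu\psi=-f$ has a solution $\psi\in W^{2,d}_{\rm loc}(D)\cap C(\bar D)$ vanishing on $\partial D$. It satisfies $0\le\psi\le C\operatorname{diam}(D)\|f\|_{L^d}$, where $C$ depends on $d$, $\Lambda$ and an upper bound for the diameter. It is positive in $D$ unless $f=0$. It lies below every nonnegative $L^d$-viscosity supersolution in $C(\bar D)$.

**(P2)** Let $D\Subset D'$ be bounded domains. There are $p_0,C>0$ such that nonnegative viscosity super- and subsolutions in $D'$ satisfy, respectively,
$$\Big(\frac1{|D|}\int_Dw^{p_0}\Big)^{1/p_0}\le C\inf_Dw\quad\text{if }\mathcal P^-w-\Lambda w\le0,$$
$$\sup_Dw\le C\Big(\frac1{|D'|}\int_{D'}w^{p_0}\Big)^{1/p_0}\quad\text{if }\mathcal P^+w+\Lambda w\ge0.$$
Here $C^2$ test functions suffice. The first estimate extends to lower semicontinuous $w$ by inf-convolution. For concentric balls $B_r\subset B_{2r}$, the constants are independent of $r\le1$.

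**(P3)** A $W^{2,d}_{\rm loc}$ function which satisfies a uniformly elliptic inequality a.e. satisfies it in the $L^d$-viscosity sense.

It follows directly from (1.1) that
$$\mathcal A_k[\phi;u]-\mathcal A_k[\psi;v]\ge\underline{\mathcal A}_k[\phi-\psi;u-v],\tag{2.1}$$
and that, for $w\geq0$,
$$\underline{\mathcal A}_k[\phi;w]\ge\mathcal P^-\phi-\Lambda w_k+\sum_{j\ne k}\underline c_{kj}w_j.\tag{2.2}$$
We begin with the basic operations on supersolutions.

**Lemma 2.1.** *In (a)–(d), suppose that $\mathcal Au\le f$.*

- (a) *If $\mathcal Av\le f$ in an open set containing the closure of $\{v<u\}$, then $\mathcal A(u\wedge v)\le f$.*
- (b) *Let $B\Subset\Omega$ be a ball and $\phi\in W^{2,d}(B)$, with $\phi>u_k$ on $\partial B$. Obtain $m$ from $u$ by replacing $u_k$ with $u_k\wedge\phi$ in $B$. If $\mathcal A_k[\phi;m]\le f_k$ in $B$, then $\mathcal Am\le f$.*
- (c) *If $z\in W^{2,d}_{\rm loc}(E)$ is admissible, then $\mathcal A(u-z)\le f-\underline{\mathcal A}z$.*
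- (d) *If $u>0$ and $f=0$, then for each $\varepsilon\in(0,1)$ the operator $\mathcal A-\varepsilon$ has a strong supersolution between $(1-\varepsilon)u$ and $u$. In particular $\lambda^*(\mathcal A)\ge0$.*
- (e) *If $\mathcal Au^n\le f^n$, $0\le u^n\le\bar u$ with $\bar u$ admissible, $u^n\to u$ locally uniformly and $f^n\to f$ in $L^d_{\rm loc}$, then $\mathcal Au\le f$.*

*Proof.* (a) Let $m=u\wedge v$ and $G[\phi]=\mathcal A_k[\phi;m]-f_k$. By (2.1) and (2.2),
$$G[\phi]\le\mathcal A_k[\phi;u]-f_k+\Lambda(u_k-m_k),$$
and the same holds with $v$ in place of $u$. Away from the closure of $\{v<u\}$, the approximants for $u$ therefore serve for $m$.

Near any other point, let $\phi_n,\psi_n$ be approximants for $u_k,v_k$. Then $u_k-m_k$ tends to zero uniformly on the sets $\{\phi_n\le\psi_n\}$, and $v_k-m_k$ does so on their complements. By Lemma A.1, the regularized minima $\phi_n\wedge_{\delta_n}\psi_n$ are approximants for $m_k$ if $\delta_n\to0$ fast enough.

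(b) The same proof applies with $\psi_n=\phi$.

(c) This is immediate from (2.1).

(d) Given a positive continuous $\eta_k$, Lemma A.2 provides $\phi_k$ with $u_k-\eta_k\le\phi_k\le u_k$ and $\mathcal A_k[\phi_k;u]\le\eta_k$. Choose $\eta_k$ so that locally $(1+\Lambda)\eta_k\le\varepsilon(1-\varepsilon)u_k$. Then $\phi=(\phi_k)$ lies between $(1-\varepsilon)u$ and $u$, so it is admissible. By (2.1) and (2.2), $(\mathcal A\phi)_k\le(1+\Lambda)\eta_k\le\varepsilon\phi_k$.

(e) By Lemma A.2 choose $\phi_n$ with $|\phi_n-u^n_k|\le1/n$ and $\mathcal A_k[\phi_n;u^n]\le f^n_k+1/n$. These are approximants for $u_k$, since
$$|\mathcal A_k[\phi_n;u]-\mathcal A_k[\phi_n;u^n]|\le\Lambda|u_k-u_k^n|+\sum_{j\ne k}\overline c_{kj}|u_j-u^n_j|\to0$$
in $L^d_{\rm loc}$ by dominated convergence. ∎

The next lemma is a strong comparison principle.

**Lemma 2.2.** *Let $u\ge v$, $g\ge0$, $\mathcal Au\le f-g$ and $\mathcal Av\ge f$. Then $w=u-v$ satisfies, locally and in the $L^d$-viscosity sense,*
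$$\mathcal P^-w_k-\Lambda w_k\le-g_k-\sum_{j\ne k}\underline c_{kj}w_j.\tag{2.3}$$
*Either $w>0$ in $E$, or $w=0$ and $g=0$. In particular, a nonnegative supersolution of $\mathcal A$ is positive or identically zero.*

*Proof.* If (2.3) fails, there are a ball $B$, $\varepsilon>0$ and $\phi\in W^{2,d}(B)$ such that $w_k-\phi$ has an interior minimum and, by (2.2), $\underline{\mathcal A}_k[\phi;w]\ge\varepsilon-g_k$ in $B$. After a small quadratic perturbation we may assume that the minimum is strict.

Lemma A.2 gives $\phi_n\to u_k$ uniformly with $\mathcal A_k[\phi_n;u]\le f_k-g_k+1/n$. For large $n$, $v_k-(\phi_n-\phi)$ has an interior maximum. By (2.1), $\mathcal A_k[\phi_n-\phi;v]\le f_k+1/n-\varepsilon$. This contradicts $\mathcal Av\ge f$.

If $w_k$ vanishes at a point, then $w_k=0$ in $\Omega$ by (P2). By (P1), the right side of (2.3) then vanishes. So $g_k=0$, and $w_j$ has a zero whenever $k\to j$. We conclude by (H3). ∎

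A supersolution which is not a solution can be lowered and made strict.

**Lemma 2.3.** *Let $\mathcal Au\le f$, and suppose that the condition in Definition 1.1(ii) fails at $p=(x_0,k)$. Then there is $m\le u$ with $m(p)<u(p)$ and $\mathcal Am\le f-g$ for some $g\in\mathscr B_c^+$. The difference $u-m$ can be taken arbitrarily small and supported arbitrarily near $p$.*

*Proof.* Take $\phi\ge u_k$, with equality at $x_0$, such that $\mathcal A_k[\phi;u]\le f_k-\varepsilon$ in a small ball $B_r(x_0)$. Form $m$ as in Lemma 2.1(b) from $\phi'=\phi+\eta(2|x-x_0|^2-r^2)$. For small $\eta>0$ we have $\mathcal A_k[\phi';m]\le f_k-\varepsilon/2$, so $\mathcal Am\le f$. Since $m_k=\phi'$ near $x_0$, we can take $g=\frac\varepsilon2\mathbf 1_{B'\times\{k\}}$ for a small ball $B'$. ∎

We now construct least supersolutions. They are our source of compactness.

**Lemma 2.4.** *Let $\xi,f\ge0$ be continuous, and suppose that some $u^0\ge\xi$ satisfies $\mathcal Au^0\le-f$. Then there is a least such function $R$, and $\mathcal AR\ge-f$ in $\{R>\xi\}$. When $f=0$ we denote it by $R(\mathcal A,\xi)$.*

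*Moreover, let $\lambda_n\to\lambda$, let $\xi^n$ be locally equicontinuous, and suppose that the functions $R(\mathcal A+\lambda_n,\xi^n)$ lie below one admissible function. Then a subsequence converges locally uniformly to a supersolution of $\mathcal A+\lambda$.*

*Proof.* Let $\mathcal F=\{u:\xi\le u\le u^0,\ \mathcal Au\le-f\}$. This family is closed under minima, and $R=\inf\mathcal F$ is upper semicontinuous. We first show that $R$ is continuous.

Fix $k$ and $D\Subset\Omega$, and put $F=f_k+\Lambda u_k^0+\sum_{j\ne k}\overline c_{kj}u_j^0\in L^d(D)$. For $0\le u\le u^0$,
$$\mathcal P^-\phi-F\le\mathcal A_k[\phi;u]+f_k\le\mathcal P^+\phi+F\quad\text{in }D.\tag{2.4}$$
Take concentric balls $B_r\subset B_{2r}\subset B_{3r}\subset D$ with $r\le1$. Let $\psi$ solve $\mathcal P^+\psi=-F$ in $B_{3r}$ as in (P1). For $u\in\mathcal F$, Lemma A.2 and (2.4) show that $u_k+\psi$ is a uniform limit of $W^{2,d}_{\rm loc}$ functions $w_n$ with $\mathcal P^-w_n\le1/n$. By (P3), $\mathcal P^-(u_k+\psi)\le0$ in the viscosity sense.

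Let $\bar\xi=\sup_{B_{2r}}\xi_k$ and $S=\max\{R_k-\psi,\bar\xi\}$. We claim that $\mathcal P^+S\ge0$ in $B_{2r}$ in the viscosity sense. Otherwise some $\phi\in C^2$ touches $S$ strictly from above at a point $y$, with $\mathcal P^+\phi(y)<0$. Then $y$ is not a local minimum of $\phi$, so $\phi(y)=R_k(y)-\psi(y)>\bar\xi$.

Choose a small ball $B\ni y$ and $\eta>0$ such that $\mathcal P^+\phi<0$ and $\phi-\eta>\bar\xi$ in $B$, and $\phi+\psi-\eta>R_k$ on $\partial B$. By compactness, the last inequality holds with some $u\in\mathcal F$ in place of $R$. By (2.4), Lemma 2.1(b) applies to $u$ and $\phi+\psi-\eta$. It gives a member of $\mathcal F$ which is smaller than $R$ at $(y,k)$. This contradiction proves the claim.

Let $M$ and $m$ be the supremum and infimum of $R_k$ on $B_{2r}$, and let $\sigma=\sup\psi+\operatorname{osc}_{B_{2r}}\xi_k$. If $R_k\ge(M+m)/2$ on half of $B_r$, apply (P2) to $u_k+\psi-m$ for every $u\in\mathcal F$. Otherwise apply it to $M+\sigma-S$, which is nonnegative and is at least $(M-m)/2$ on half of $B_r$. In both cases
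$$\operatorname{osc}_{B_r}R_k\le(1-\theta)\operatorname{osc}_{B_{2r}}R_k+Cr\|F\|_{L^d(D)}+2\operatorname{osc}_{B_{2r}}\xi_k,\tag{2.5}$$
where $\theta\in(0,1)$ and $C$ depend only on $d$ and $\Lambda$. Hence $R$ is continuous.

By Dini's theorem and Lemma 2.1(e), $R\in\mathcal F$. It lies below every supersolution $u\ge\xi$, since $u\wedge u^0\in\mathcal F$. By minimality and Lemma 2.3, it is a subsolution in $\{R>\xi\}$.

Finally, we may now take $u^0=R$ in (2.5). The functions in the last assertion are therefore locally equicontinuous, and Lemma 2.1(e) applies to their limit. ∎

**Proof of Theorem 1.1.** Necessity follows from Lemma 2.1(d).

For sufficiency we first prove a Harnack inequality. Given $D\Subset\Omega$, choose smooth domains $D\Subset D_1\Subset D_2\Subset\Omega$ such that $\underline c_{kj}$ is nontrivial in $D_1$ for every edge $k\to j$. Let $|q|\le\mu$, and let $u>0$ be a supersolution of $\mathcal A+q$ which is a subsolution in $D_2\times\mathcal S$.

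Put $m_k=\inf_{D_1}u_k$. By (2.3) with $v=0$ and (P1), we have $m_j\le Cm_k$ whenever $k\to j$. So all the $m_k$ are comparable. By (P2), $\|u_k\|_{L^{p_0}(D_1)}\le Cm_k$. After enlarging $\Lambda$, the function $U=\max_ku_k$ satisfies $\mathcal P^+U+\Lambda U\ge0$ in $D_2$. The second estimate in (P2) now gives
$$\sup_{D\times\mathcal S}u\le C\inf_{D\times\mathcal S}u,\tag{2.6}$$
where $C$ depends only on $\mathcal A$, $D$ and $\mu$.

Let $\lambda\le\lambda^*$. Take nonzero $\xi^n\in C_c(E)$, $\xi^n\ge0$, whose supports leave every compact set. The functions $u^n=R(\mathcal A+\lambda-1/n,\xi^n)$ exist and are positive, so they are solutions off $\operatorname{supp}\xi^n$. Scale $\xi^n$ so that $u^n=1$ at a fixed point. By (2.6) and Lemma 2.4, a subsequence converges locally uniformly to a positive supersolution $\Psi$ of $\mathcal A+\lambda$. It is also a subsolution, because the zeroth order terms converge locally uniformly and strict maxima persist under uniform convergence. ∎

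The following barrier is available also for infinite systems.

**Lemma 2.5.** *For $g,h\in\mathscr B_c^+$ and $\mu\ge0$ there are $C>0$ and a compactly supported $z\in W^{2,d}_{\rm loc}(E)$, $z\ge0$, such that*
$$\underline{\mathcal A}z-\mu z\ge h-Cg.$$

*Proof.* Fix $g$, and let $\mathcal C$ be the set of measurable $h\ge0$ for which such $z$ and $C$ exist. By superadditivity, $\mathcal C$ is a convex cone containing $g$. Also, if $h_0\in\mathcal C$, $h\ge 0$, and $\underline{\mathcal A}z-\mu z\ge h-h_0$ for some $z$ as above, then $h\in\mathcal C$.

Call $k$ *good* if $\mathbf 1_{A\times\{k\}}\in\mathcal C$ for some $A$ with $|A|>0$. Since $g\in\mathcal C$, some $k$ is good. Fix such $k$ and $A$, and let $D\Subset\Omega$. Choose a smooth domain $D'$ with $D\Subset D'\Subset\Omega$ and $|A\cap D'|>0$. With $\mu'=\Lambda+\mu$, let $\psi$ solve $\mathcal P^-\psi-\mu'\psi=-\mathbf 1_A$ in $D'$ as in (P1).

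Put $\delta=\frac12\inf_D\psi>0$ and $z_k=\delta\chi((\psi-\delta)/\delta)$. This function is compactly supported in $D'$, and $z_k\ge\delta\chi(1)>0$ on $D$. Since $\chi$ is convex and $\chi(s)\le s\chi'(s)$,
$$\mathcal P^-z_k-\mu'z_k\ge\chi'\Big(\frac{\psi-\delta}\delta\Big)(\mu'\delta-\mathbf 1_A)\ge\mu'\delta\mathbf 1_D-\mathbf 1_A.$$
Let the other components of $z$ vanish. Then $(\underline{\mathcal A}z)_i=\underline c_{ik}z_k$ for $i\ne k$. Together with (2.2), this shows that $\mathbf 1_{D\times\{k\}}$ and $\underline c_{ik}\mathbf 1_{D\times\{i\}}$ belong to $\mathcal C$.

As $D$ is arbitrary, $i$ is good whenever $i\to k$. By (H3) every index is good. Hence $\mathcal C$ contains every $\mathbf 1_{D\times\{k\}}$, and so it contains $\mathscr B_c^+$. ∎

**Lemma 2.6.** *Given $g,h\in\mathscr B_c^+$ and $\mu\ge0$, there is a compact $K\subset E$ such that for each $M\ge1$ there is $t_0>0$ with the following property. If $|q|\le\mu$ and $\mathcal A+q$ has a positive supersolution $u$ with $\max_Ku\le M\min_Ku$, then $\mathcal A+q+th-g$ has a positive supersolution for all $t\in[0,t_0]$.*

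*Proof.* Take $z,C$ from Lemma 2.5, and let $K$ contain the supports of $g$, $h$ and $z$. Normalize so that $1\le u\le M$ on $K$. Choose $t_0$ with $t_0M(C+\|z\|_\infty)\le\frac12$. Then $v=u-tMz$ is positive, and $\frac12\le v\le M$ on $K$. By Lemma 2.1(c),
$$(\mathcal A+q)v\le-tMh+tMCg\le(g-th)v.\qquad∎$$

We can now prove the main results.

**Proof of Theorem 1.2.** The implication (a)$\Rightarrow$(b) is clear.

*(b)$\Rightarrow$(c).* We first prove the following statement, which does not involve $\Psi$:
$$\text{under (b), every positive supersolution of }\mathcal A+\lambda\text{ is a solution.}\tag{2.7}$$
Otherwise Lemma 2.3 gives a positive supersolution of $\mathcal A+\lambda+g$ for some $g\in\mathscr B_c^+$. By Lemma 2.6 with $q=\lambda+g$, the operator $\mathcal A+\lambda+th$ has a positive supersolution for small $t>0$. By Lemma 2.1(d), this contradicts (b).

Now let $\Phi$ be a positive supersolution of $\mathcal A+\lambda$, scaled to agree with $\Psi$ at a point $p$. By Lemma 2.1(a) and (2.7), $\Phi\wedge\Psi$ is a solution. It touches both $\Phi$ and $\Psi$ from below at $p$. Lemma 2.2 gives $\Phi=\Phi\wedge\Psi=\Psi$. This proves (c), and also simplicity.

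*(c)$\Rightarrow$(a).* Let $\lambda_n=\lambda-1/n$. We use the following claim.

*Claim.* Let $u^n$ be positive supersolutions of $\mathcal A+\lambda_n$, and let $s>0$. If $u^n\ge s\Psi$ on a fixed nonempty open set $O$ for all large $n$, then $\liminf_n\min_Ku^n/\Psi\ge s$ for every compact $K\subset E$.

To prove it, take $\xi\in C_c(O)$ with $0\le\xi\le\Psi$ and $\xi=\Psi$ at some point. Then $R^n=R(\mathcal A+\lambda_n,\xi)$ satisfies $\xi\le R^n\le\Psi$ and $sR^n\le u^n$. By Lemma 2.4, every subsequence of $R^n$ has a limit point which is a supersolution of $\mathcal A+\lambda$ between $\xi$ and $\Psi$. This limit is positive by Lemma 2.2, so it equals $\Psi$ by (c). Thus $R^n\to\Psi$ locally uniformly, and the claim follows.

Suppose that $\lambda^*(\mathcal A+h)\ge\lambda$ for some $h\in\mathscr B_0^+$. Decreasing $h$, we may assume that $h\in\mathscr B_c^+$. There are positive $\Phi^n$ with $(\mathcal A+\lambda_n)\Phi^n\le-h\Phi^n$.

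Take $h'\in\mathscr B_c^+$ supported away from $h$. Lemma 2.5 gives a compactly supported $z\geq0$ with
$$\underline{\mathcal A}z-(|\lambda|+1)z\ge h'-Ch.$$
In particular $z\not\equiv0$. Choose nonempty open sets $O_1,O_2\Subset E$ and $c>0$ with $z\ge c\Psi$ on $\bar O_1$ and $z=0$ on $O_2$. Fix $\eta>0$ such that $\eta z<\Psi/2$ in $E$ and $\eta C\le\Psi/2$ on $\operatorname{supp}h$. Then fix $0<\varepsilon<\min\{\frac12,c\eta\}$.

Normalize so that $\min_{\bar O_1}\Phi^n/\Psi=1$. By the claim, for large $n$,
$$\Phi^n\ge(1-\varepsilon)\Psi\quad\text{on }O_2\cup\operatorname{supp}z\cup\operatorname{supp}h.$$
By Lemma 2.1(c), $u^n=\Phi^n-\eta z$ is then a positive supersolution of $\mathcal A+\lambda_n$. It satisfies $u^n\ge(1-\varepsilon)\Psi$ on $O_2$, while $\min_{\bar O_1}u^n/\Psi\le1-c\eta$. This contradicts the claim.

Thus $\lambda^*(\mathcal A+h)<\lambda$ for all $h\in\mathscr B_0^+$. Letting $\|h\|_\infty\to0$ gives $\lambda^*\le\lambda$, and Lemma 2.1(d) gives the reverse inequality.

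*(c)$\Leftrightarrow$(d).* Assume (c), and let $K,\Phi$ be as in Definition 1.3(iii). For $\varepsilon>0$, Lemma 2.1(a) shows that $\Psi\wedge(1+\varepsilon)\Phi$ is a supersolution in all of $E$. It equals $\Psi$ on $K$, hence everywhere. Letting $\varepsilon\to0$ gives (d).

Conversely, assume (d) for one $K$. Scale a positive supersolution $\Phi$ of $\mathcal A+\lambda$ so that $\min_K\Phi/\Psi=1$. Then $\Phi\ge\Psi$, with equality somewhere, and $\Phi=\Psi$ by Lemma 2.2.

Finally, (d) always implies weak minimal growth. Suppose that $\mathcal A$ is concave and that $\Psi$ is a strong solution with weak minimal growth. Let $\Phi$ be a positive supersolution of $\mathcal A+\lambda$, and put $\kappa=\inf\Phi/\Psi$. Since $\underline{\mathcal A}=\mathcal A$, Lemma 2.1(c) shows that $\Phi-\kappa\Psi$ is a nonnegative supersolution. By weak minimal growth and the choice of $\kappa$, it cannot be positive. So it vanishes, and (c) holds. ∎

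**Proof of Theorem 1.3.** Clearly (c) implies (b). If (a) holds, Theorem 1.2 shows that the eigenpair is principal and unique up to scaling. By (1.2), $V\Psi$ is a supersolution of $\mathcal A-\kappa_0\mathbf 1_K+\lambda^*+\kappa_1$. Hence $\lambda_\infty\ge\lambda^*+\kappa_1$, and (b) follows. Neither implication uses convexity.

Now assume (b), and fix any $\delta\in(0,\lambda_\infty-\lambda^*)$. Since $\lambda^*$ is monotone and $1$-Lipschitz, there is $h=\kappa\mathbf 1_K$, with $\kappa>0$ and $K$ compact with nonempty interior, such that $\mathcal A-h+\lambda^*+\delta$ has a positive strong supersolution $W$. We prove (c), and (a) with $\kappa_1=\delta$. This also identifies the optimal rate.

*Step 1.* We construct a positive supersolution $\Psi\le W$ of $\mathcal A+\lambda^*$. Take a continuous $\xi\ge0$, $\xi\not\equiv0$, supported in $K$. Let
$$R^n=R(\mathcal A+\lambda^*-1/n,\xi),\qquad M_n=\max_KR^n/W\ge\max_K\xi/W>0.$$
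For $M>M_n$, Lemma 2.1(a) shows that $R^n\wedge MW$ is a supersolution of $\mathcal A+\lambda^*-1/n$ above $\xi$. By minimality, $R^n\le M_nW$.

Lemma 2.4 now applies to $R^n/M_n=R(\mathcal A+\lambda^*-1/n,\xi/M_n)$. It gives a supersolution $0\le\Psi\le W$ of $\mathcal A+\lambda^*$ with $\max_K\Psi/W=1$. By Lemma 2.2, $\Psi>0$.

*Step 2.* Let $u,v\in W^{2,d}_{\rm loc}(E)$ be positive and admissible, and put $w=u^{1-\theta}v^\theta$ with $\theta\in(0,1)$. For fixed $k$ let $s=(1-\theta)w_k/u_k$ and $s'=\theta w_k/v_k$. By concavity and homogeneity of the geometric mean,
$$\nabla w_k=s\nabla u_k+s'\nabla v_k,\qquad\nabla^2w_k\le s\nabla^2u_k+s'\nabla^2v_k,\qquad w_j\le su_j+s'v_j,$$
with equality in the last relation for $j=k$. Since $\mathcal A$ is convex and cooperative,
$$\frac{\mathcal Aw}w\le(1-\theta)\frac{\mathcal Au}u+\theta\frac{\mathcal Av}v.\tag{2.8}$$
In particular $q\mapsto\lambda^*(\mathcal A+q)$ is concave.

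By Lemma 2.1(d), $\mathcal A+\lambda^*-\theta\delta/2$ has a strong supersolution $u$ with $\Psi/2\le u\le\Psi$. By (2.8), $u^{1-\theta}W^\theta$ is a supersolution of
$$\mathcal A+\lambda^*+\theta\delta/2-\theta h.$$
It lies between $\Psi/2$ and $W$ for every $\theta$. Given $g\in\mathscr B_c^+$, we can therefore apply Lemma 2.6 with $t=\theta$ small. This yields $\lambda^*(\mathcal A-g)\ge\lambda^*+\theta\delta/2$. Every member of $\mathscr B_0^+$ dominates such a $g$, so (c) holds.

*Step 3.* By concavity, $\lambda^*(\mathcal A+g)+\lambda^*(\mathcal A-g)\le2\lambda^*$ for $g\in\mathscr B_0^+$. So (c) implies monotonicity on the right. By (2.7), $(\Psi,\lambda^*)$ is an eigenpair, and by Theorem 1.2 its twisted operator is recurrent. Finally, $V=W/\Psi\ge1$ satisfies $\widetilde{\mathcal L}V\le(h-\delta)V$. This gives (1.2) with $\kappa_1=\delta$. ∎

**Proof of Theorem 1.4.** We may assume that $\lambda^*=0$. By convexity, supersolutions can be added, and their right sides add. Put $\gamma=(1+\kappa_1)^{-1}$. By (1.2),
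$$(\mathcal A-1)(\gamma W+\kappa_0\Psi)\le-W.$$
So Lemma 2.4, with $\xi=0$, gives a least nonnegative $Tf$ with $(\mathcal A-1)Tf\le-f$. If $f\not\equiv0$, it is positive by Lemma 2.2, and hence a solution. If $f=0$, it is zero. The map $T$ is monotone, positively homogeneous and subadditive.

Clearly $T\Psi\le\Psi$, so $\mathcal A(T\Psi)\le T\Psi-\Psi\le0$. By recurrence $T\Psi$ is a multiple of $\Psi$, and is therefore a solution of $\mathcal A$. Lemma 2.2 with $u=v=T\Psi$ gives $T\Psi=\Psi$. Put $L=\kappa_0/(1-\gamma)$. It follows that, for $\kappa\ge0$,
$$T^nW\le\gamma^nW+L\Psi,\qquad\pm(T^nf-\kappa\Psi)\le T^n\big((f-\kappa\Psi)^\pm\big).\tag{2.9}$$

*Step 1.* Suppose that
$$|f-\kappa\Psi|\le s\Psi+\varepsilon W,\qquad\kappa,s,\varepsilon\ge0,\tag{2.10}$$
and put $U=s\Psi+\varepsilon TW$. Each of the ordered pairs $\kappa\Psi+U\ge Tf$ and $Tf+U\ge\kappa\Psi$ consists of a supersolution and a subsolution for $\mathcal A-1$. The right sides are $-f$ and $-\kappa\Psi$, respectively. So both nonnegative functions $U\mp(Tf-\kappa\Psi)$ satisfy (2.3).

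Their sum is at least $2s\Psi$. Hence one of them is at least $s\Psi$ on half of a fixed ball in a fixed component. By (P2) this function is at least $s\zeta$, where $\zeta\in C_c(E)$, $0\le\zeta\le\Psi$, $\zeta\not\equiv0$ is independent of $f,\kappa,s,\varepsilon$. Thus, for one choice of sign,
$$(Tf-\kappa\Psi)^\pm\le s(\Psi-\zeta)+\varepsilon TW.\tag{2.11}$$
For the other sign the same bound holds without $\zeta$.

*Step 2.* Fix $N$ with $\gamma^N\le1/(8L+4)$, and let $u^j=T^j(\Psi-\zeta)$. By Lemma 2.2 and induction, $u^j<\Psi$ for $j\ge1$. So there is $\eta\in(0,1)$ such that $u^j\le(1-\eta)\Psi$ on the set $K$ of (1.2), for $1\le j\le N$.

Put $v^j=(1-\eta)\Psi+\eta\gamma^jW$. Then $v^0\ge u^0$. For $1\le j\le N$ we have $v^j>u^j$ on $K$ and $(\mathcal A-1)v^j\le-v^{j-1}$ off $K$. If $u^{j-1}\le v^{j-1}$, Lemma 2.1(a) gives $(\mathcal A-1)(u^j\wedge v^j)\le-u^{j-1}$, so $u^j\le v^j$ by minimality. Hence
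$$T^N(\Psi-\zeta)\le(1-\eta)\Psi+\eta\gamma^NW.\tag{2.12}$$

*Step 3.* Apply $T^N$ to the two bounds of Step 1, and use (2.9) and (2.12). We find that $T^{N+1}f$ satisfies (2.10) with
$$\kappa'=(\kappa\mp\eta s/2)^+,\qquad s'=(1-\eta/2)s+L\varepsilon,\qquad\varepsilon'=\gamma^N(\eta s+\varepsilon).$$
Taking the positive part in $\kappa'$ is allowed because $T^{N+1}f\ge0$. By the choice of $N$,
$$s'+2L\varepsilon'\le(1-\eta/4)(s+2L\varepsilon).$$
Iterate, starting from $\kappa=s=0$ and $\varepsilon=\|f/W\|_\infty$. Then $s$ and $\varepsilon$ decay geometrically, and $\kappa$ converges at the same rate since $|\kappa'-\kappa|\le s$. This proves the estimate along multiples of $N+1$, and (2.9) gives it for all $n$. ∎

It remains to verify the examples.

**Verification of Example 1.1.** Write $h=\mathbf 1_{[-1,1]}$. Let $u$ be a positive strong supersolution of $\mathcal A-th+\lambda$, and put $r=u'/u$. After a reflection we may assume that $r(0)\le0$. For $x>0$,
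$$r'\le th-\lambda-r^2+(4r-3)^+.$$
If $0\le t\le\frac12$ and $\lambda>0$, then $r$ never exceeds $\frac12$. So $r'\le-\lambda-r^2$ on $(1,\infty)$, and $r$ blows up, which is impossible. Since $1$ is a supersolution for $\lambda=0$, we get $\ell=0$ on $[0,\frac12]$.

If $t<0$ and $\lambda=-\mu$ with $\mu>0$ small, then $r(1)\le t+\mu<-\sqrt\mu$, and $r$ again blows up. So $\ell(t)<0$.

For $V=\cosh2x$ we have
$$\mathcal AV\le(7-8|\tanh2x|)V\le(8h-\tfrac12)V.$$
Hence $\ell(8)\ge\frac12$, and the description of $\ell$ follows by continuity and monotonicity.

The eigenpair $(1,0)$ satisfies Theorem 1.2(b), and $V$ satisfies (1.2). So conditions (a) and (b) of Theorem 1.3 hold for $\mathcal A$, while (c) fails because $\ell(\frac12)=0$.

At $\mathcal A'=\mathcal A-t_1h$ the eigenvalue is not monotone on the right, so (a) fails by Theorem 1.2. By Theorem 1.1, the operators $\mathcal A'-sh$, $0<s\le1$, have principal eigenfunctions, and these satisfy (2.6) uniformly in $s$. Given $g\in\mathscr B_c^+$, Lemma 2.6 with $t=s$ small gives $\lambda^*(\mathcal A'-g)\ge\ell(t_1+s)>0$. So (c) holds for $\mathcal A'$. ∎

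**Verification of Example 1.2.** Let $v=(1+x^2)^{-1}$. Then $v''+3xv'<0$ and $v''-x^3v'\le4$. So $1+v/4$ is a nonconstant positive supersolution, and the twisted operator is not recurrent.

Let $\Phi>0$ be a supersolution outside a compact subset of $(-R,R)$, with $R\ge2$. For $\delta>0$, the function $w=1+x^{-1}-\delta x$ satisfies $w''-x^3w'-w>0$ on $[R,\infty)$. Hence $\Phi-\frac12\Phi(R)w$ has no negative interior minimum there. It is positive at $R$ and for large $x$, so it is nonnegative. Letting $\delta\to0$ gives $\Phi\ge\Phi(R)/2$ on $[R,\infty)$. The other half-line is symmetric. ∎

**Verification of Example 1.3.** Let $\psi>0$ be radial and smooth away from $0$, equal to $|\log|x||^{1/4}$ in $B_{1/2}$ and to $1$ outside $B_1$. Write $-\Delta\psi=c\psi+f$, where
$$f=\tfrac3{16}|x|^{-2}\big|\log|x|\big|^{-7/4}\,\mathbf 1_{B_{1/2}},$$
and $c$ is bounded and vanishes in $B_{1/2}$. Then $\int|\nabla\psi|^2=\int(c\psi+f)\psi<\infty$.

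For $j\ge1$ let $f_j=f\mathbf 1_{\{2^{-j-1}\le|x|<2^{-j}\}}$ and $\omega_j=\|f_j\|_\infty\|f_j\psi\|_\infty$, and put $\omega_0=1$. On $\mathcal S=\{0,1,\dots\}$ define
$$(\mathcal Au)_0=\Delta u_0+cu_0+\sum_{j\ge1}f_ju_j,\qquad(\mathcal Au)_j=\Delta u_j+\omega_j^{-1}f_j(u_0-\psi u_j).$$
Hypotheses (H1)–(H3) hold.

Given $\mu>0$, let $u_j=\min\{1,(\mu\|f_j\|_\infty)^{-1}\}$ for $j\geq1$, so that $\sum_jf_ju_j\le f\wedge\mu^{-1}$. Let $u_0$ equal $\psi$ outside a small ball $B_r$, and the $C^1$-matching radial paraboloid inside. Then $u_0\le\psi$, and $\Delta u_0=2\psi'(r)/r\le-\mu^{-1}$ in $B_r$. So $u$ is a strong supersolution of $\mathcal A-\mu$, and $\lambda^*\ge0$.

For compactly supported $\phi\in H^1_{\rm loc}(E)$ put
$$Q(\phi)=\sum_{k\geq0}\omega_k\int|\nabla\phi_k|^2-\int c\phi_0^2+\sum_{j\ge1}\int f_j(\psi\phi_j^2-2\phi_0\phi_j).$$
Let $u$ be a positive strong supersolution of $\mathcal A+q$. Multiply its $k$th inequality by $\omega_k\phi_k^2/u_k$ and integrate by parts, first for smooth $\phi$. For each $j\ge1$ this gives
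$$Q(\phi)\ge\sum_k\omega_k\int q_k\phi_k^2+\int f_ju_0u_j\Big(\frac{\phi_0}{u_0}-\frac{\phi_j}{u_j}\Big)^2.\tag{2.13}$$
By Lemma 2.1(d), (2.13) extends to all positive supersolutions.

Take $\phi=\zeta_J\cdot(\psi,1,\dots,1,0,\dots)$ with $J$ ones, where $\zeta_J\in C_c^\infty(\mathbb R^2)$ equals $1$ on $B_J$. Then
$$Q(\phi)=\sum_{j>J}\int f_j\psi+\Big(\sum_{k\le J}\omega_k\Big)\int|\nabla\zeta_J|^2.$$
With logarithmic cutoffs, this tends to zero as $J\to\infty$.

If $\lambda^*(\mathcal A+h)\ge0$ for some $h\in\mathscr B_0^+$, then (2.13) with $q=h-\mu$ and $\mu\downarrow0$ gives $Q(\phi)\ge\sum_k\omega_k\int h_k\phi_k^2$, a contradiction. So $\lambda^*=0$, and $\lambda^*$ is monotone on the right.

Finally, if $u$ were a positive supersolution of $\mathcal A$, (2.13) would give $u_j=u_0/\psi$ on $\{f_j>0\}$. Then $\sum_jf_ju_j=fu_0/\psi\notin L^2_{\rm loc}$, which contradicts admissibility. ∎

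## Appendix A. Approximation by strong supersolutions

Fix $k$, an admissible $u$, and $f\in L^d_{\rm loc}(E)$. Write $G[\phi]=\mathcal A_k[\phi;u]-f_k$. Then $G[0]\in L^d_{\rm loc}$, and locally
$$G[\phi]-G[\psi]\le\mathcal P^+(\phi-\psi).\tag{A.1}$$
For $\phi,\psi\in W^{2,d}_{\rm loc}$ and $\delta>0$, define
$$\phi\wedge_\delta\psi=\phi-\delta\chi\big((\phi-\psi)/\delta\big).$$
Since $G$ need not be convex, this operation does not preserve supersolutions. The error is, however, small in $L^d$.

**Lemma A.1.** *We have $\phi\wedge\psi\le\phi\wedge_\delta\psi\le\phi\wedge(\psi+\delta)$. Moreover,*
$$G[\phi\wedge_\delta\psi]=G[\phi]\ \text{ on }\{\phi\le\psi\},\qquad G[\phi\wedge_\delta\psi]\le G[\psi]+e_\delta\ \text{ on }\{\phi>\psi\},$$
*where $e_\delta\ge0$ vanishes on $\{\phi\le\psi\}$ and tends to $0$ in $L^d_{\rm loc}$ as $\delta\to0$.*

*Proof.* The first assertion follows from $(s-1)^+\le\chi(s)\le s^+$. Put $v=\phi-\psi$ and $w=\phi\wedge_\delta\psi$. Where $v\le0$, the derivatives of $w$ and $\phi$ agree. In general,
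$$\nabla(w-\psi)=(1-\chi'(v/\delta))\nabla v,\qquad\nabla^2(w-\psi)\le(1-\chi'(v/\delta))\nabla^2v.$$
By (A.1) we may take $e_\delta=|\mathcal P^+v|\,\mathbf 1_{\{0<v<\delta\}}$, which tends to zero by dominated convergence. ∎

**Lemma A.2.** *Let $D\subset\Omega$ be open, and suppose that $\mathcal Au\le f$ in $D\times\{k\}$. For every positive $\eta\in C(D)$ there is $\phi\in W^{2,d}_{\rm loc}(D)$ with*
$$u_k-\eta\le\phi\le u_k,\qquad G[\phi]\le\eta\quad\text{in }D.$$

*Proof.* Write $v=u_k$. Cover $D$ by balls $B_i$, $i\geq1$, such that the dilated balls $4B_i\Subset D$ form a locally finite family and $v$ has approximants on each of them. Choose smooth cutoffs as follows:

- $|\zeta_i|\le1$, with $\zeta_i=1$ on $B_i$ and $\zeta_i=-1$ off $2B_i$;
- $\zeta_i'\in C_c^\infty(3B_i;[0,1])$, with $\zeta_i'=1$ on $2B_i$;
- $\zeta_i''\in C_c^\infty(4B_i;[0,1])$, with $\zeta_i''=1$ on $3B_i$.

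Let $\mathcal P_i^\pm$ be the extremal operators for $4B_i$, and let $C_i\ge1$ bound $|\mathcal P_i^\pm\zeta_i|$ and $|\mathcal P_i^\pm\zeta_i''|$. Choose $\varepsilon_i>0$ with $\sum_i3C_i\varepsilon_i\mathbf 1_{4B_i}\le\eta$.

We first glue local approximants. Fix a smooth $w_0>v$. Take approximants $\phi_i$ with $|\phi_i-v|<\varepsilon_i/2$ on $4B_i$, and numbers $0<\delta_i<\varepsilon_i/2$. Set
$$\psi_i=\zeta_i'(\phi_i-\varepsilon_i\zeta_i)+(1-\zeta_i')w_0,\qquad w_i=w_{i-1}\wedge_{\delta_i}\psi_i.$$
Then $\psi_i\ge v-2\varepsilon_i\mathbf 1_{2B_i}$ in $D$, $\psi_i<v-\varepsilon_i/2$ on $B_i$, and $\psi_i=w_0\ge w_{i-1}$ off $3B_i$. The sequence $w_i$ is therefore nonincreasing and locally eventually constant. Its limit $w\in W^{2,d}_{\rm loc}(D)$ satisfies
$$v-\sum_i2\varepsilon_i\mathbf 1_{2B_i}\le w<v.$$

Let $e_i=G[\phi_i]^+\mathbf 1_{2B_i}+e_{\delta_i}$, where $e_{\delta_i}$ is the error from Lemma A.1 at step $i$. This function vanishes off $3B_i$. By choosing first $\phi_i$ and then $\delta_i$, we can make $\|e_i\|_{L^d}$ as small as we wish. We claim that
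$$G[w_n]\le\sum_{i\le n}\big(e_i+C_i\varepsilon_i\mathbf 1_{2B_i}\big)\quad\text{on }\{w_n<v\}.\tag{A.2}$$
Where $w_{n-1}\le\psi_n$, this follows by induction. At the other points of $\{w_n<v\}$ we have $\psi_n\le w_n<v$. Such points lie in $2B_n$, where $\psi_n=\phi_n-\varepsilon_n\zeta_n$, and Lemma A.1 with (A.1) gives the bound. Since $w<v$, the limit $w$ satisfies (A.2) in all of $D$, with the full sum.

It remains to remove the errors. Let $\sigma_i$ solve $\mathcal P_i^+\sigma_i=-e_i$ in $4B_i$ as in (P1). We choose $\|e_i\|_{L^d}$ so small that $0\le\sigma_i\le\varepsilon_i/2$. Put
$$z_i=-\frac{\varepsilon_i}2\,\chi\Big(2\zeta_i''-\frac{2\sigma_i}{\varepsilon_i}\Big).$$
This function has compact support in $4B_i$, and $-\varepsilon_i\le z_i\le0$. The argument of $\chi$ is at least $1$ on $3B_i$, so $\chi'=1$ wherever $e_i\ne0$. By convexity of $\chi$,
$$\mathcal P_i^+z_i\le\chi'\cdot\mathcal P_i^+(\sigma_i-\varepsilon_i\zeta_i'')\le-e_i+C_i\varepsilon_i\quad\text{in }4B_i.$$
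By (A.1), (A.2) and the choice of $\varepsilon_i$, the function $\phi=w+\sum_iz_i$ has the required properties. ∎

## References

1. A. Biswas and S. Pradhan, *Ergodic risk-sensitive control for regime-switching diffusions*, arXiv:2207.07545.
2. H. Berestycki and L. Rossi, *Generalizations and properties of the principal eigenvalue of elliptic operators in unbounded domains*, Comm. Pure Appl. Math. 68 (2015).
3. S. Agmon, *On positivity and decay of solutions of second order elliptic equations on Riemannian manifolds*, in Methods of Functional Analysis and Theory of Elliptic Equations, Liguori, Naples, 1983.
4. R. G. Pinsky, *Positive Harmonic Functions and Diffusion*, Cambridge University Press, 1995.
5. A. Arapostathis, A. Biswas and S. Saha, *Strict monotonicity of principal eigenvalues of elliptic operators in $\mathbb R^d$ and risk-sensitive control*, J. Math. Pures Appl. 124 (2019).
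6. A. Arapostathis, A. Biswas and D. Ganguly, *Certain Liouville properties of eigenfunctions of elliptic operators*, Trans. Amer. Math. Soc. 371 (2019).
7. A. Arapostathis, A. Biswas and S. Pradhan, *On the monotonicity property of the generalized eigenvalue for weakly-coupled cooperative elliptic systems*, arXiv:2012.15481.
8. A. Biswas and P. Roychowdhury, *Generalized principal eigenvalues of convex nonlinear elliptic operators in $\mathbb R^N$*, arXiv:2004.06269.
9. L. Caffarelli, M. G. Crandall, M. Kocan and A. Święch, *On viscosity solutions of fully nonlinear equations with measurable ingredients*, Comm. Pure Appl. Math. 49 (1996).
10. N. Nadirashvili, *Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 24 (1997).
11. R. Jensen and A. Święch, *Uniqueness and existence of maximal and minimal solutions of fully nonlinear elliptic PDE*, Commun. Pure Appl. Anal. 4 (2005).
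12. N. V. Krylov, *On the existence of smooth solutions for fully nonlinear elliptic equations with measurable "coefficients" without convexity assumptions*, Methods Appl. Anal. 19 (2012).
13. A. Arapostathis, A. Biswas and P. Roychowdhury, *Generalized principal eigenvalues on $\mathbb R^d$ of second order elliptic operators with rough nonlocal kernels*, arXiv:2010.12952.
14. J. M. Swart, *Necessary and sufficient conditions for a nonnegative matrix to be strongly R-positive*, arXiv:1709.09459.
15. E. Nummelin, *General Irreducible Markov Chains and Non-negative Operators*, Cambridge University Press, 1984.
16. Y. Pinchover and K. Tintarev, *Ground state alternative for $p$-Laplacian with potential term*, Calc. Var. Partial Differential Equations 28 (2007).
17. A. Arapostathis and V. S. Borkar, *On the relative value iteration with a risk-sensitive criterion*, arXiv:1912.08758.
18. A. Arapostathis, V. S. Borkar and K. Suresh Kumar, *Risk-sensitive control and an abstract Collatz–Wielandt formula*, arXiv:1312.5834.
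19. R. Richberg, *Stetige streng pseudokonvexe Funktionen*, Math. Ann. 175 (1968).
20. J. Busca and B. Sirakov, *Harnack type estimates for nonlinear elliptic systems and applications*, Ann. Inst. H. Poincaré Anal. Non Linéaire 21 (2004).
21. M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkhäuser, 2011.
22. N. Winter, *$W^{2,p}$ and $W^{1,p}$-estimates at the boundary for solutions of fully nonlinear, uniformly elliptic equations*, Z. Anal. Anwend. 28 (2009).
23. N. S. Trudinger, *Comparison principles and pointwise estimates for viscosity solutions of nonlinear elliptic equations*, Rev. Mat. Iberoamericana 4 (1988).
24. S. Koike and A. Święch, *Local maximum principle for $L^p$-viscosity solutions of fully nonlinear elliptic PDEs with unbounded coefficients*, Commun. Pure Appl. Anal. 11 (2012).
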